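\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{fact}{Fact}
\newtheorem{thm}[fact]{Theorem}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{lemma}[fact]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{A short proof of the logarithmic bound\\
in the nontrivial projection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szarek and Tomczak-Jaegermann proved that every $n$-dimensional normed space
contains a copy of $\ell_1^k$, $\ell_2^k$ or $\ell_\infty^k$ which is
$C(1+\log k)^2$-complemented, with $k$ of order
$\exp(\frac12\sqrt{\log n})$. We give a short, self-contained proof.
Restricted invertibility and Talagrand's selection theorems are replaced by
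one elementary estimate on translates of a convex function.
\end{abstract}

\section{Introduction and the main result}\label{intro}

Must a normed space of large finite dimension split, with good constants, into
two pieces of large dimension? The question goes back to Pisier
(\cite{PiICM}, 1983) and Milman (\cite{MiICM}, 1986), and may be put this way.

\medskip\noindent{\bf The Nontrivial Projection Problem}\ \
{\sl Can one find in every $n$-dimensional normed space a projection whose
norm is bounded by a universal constant, while its rank and corank tend to
infinity with $n$, uniformly in the space?}

\medskip
Szarek and Tomczak-Jaegermann (\cite{ST}, 2009) obtained such projections with
norm polylogarithmic in the rank. Their proof rests on a dichotomy. One
alternative gives a complemented Euclidean subspace, by way of the
$\ell$-position and Milman's form of Dvoretzky's theorem. The other gives a
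copy of $\ell_\infty^k$ in the space or in its dual, and accounts for most of
the work. It uses an extremal orthogonal system, a dyadic pigeonhole argument,
restricted invertibility (Bourgain and Tzafriri \cite{BT}, 1987), a passage to
a biorthogonal system, James's blocking argument, and two selection results
of Talagrand (\cite{Tal}, 1995) which refine a theorem of Alon and Milman
(\cite{AM}, 1983).

Recently the cotype--cotype conjecture was proved (OpenAI \cite{OAI}, 2026).
By an implication recorded in \cite{ST}, it yields projections of bounded
norm, and in this respect it goes beyond \cite{ST}. However, its constants
are existential, so no rate for the rank is obtained. That route is also much
longer: it combines a new decay theorem for Walsh transforms with the
Maurey--Pisier theorem and Pisier's characterization of $K$-convexity.

Our purpose is to prove the theorem of \cite{ST}, with its rate, by a short
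direct argument.

\begin{thm}\label{main}
There are a constant $C$ and positive integers $k_n$, with
$k_n\ge\exp(\frac12\sqrt{\log n})$ for all large $n$, such that every normed
space $X$ of dimension $n\ge2$ admits a projection $P$ satisfying\\
{\rm (i)} $\|P\|\le C(1+\log k_n)^2$,\\
{\rm (ii)} $k_n=\rank P\le\rank(I-P)$,\\
{\rm (iii)} the range of $P$ is $5$-isomorphic to $\ell_p^{k_n}$ for some
$p\in\{1,2,\infty\}$.
\end{thm}

\noindent{\bf Remarks}\ (a) When $p\ne2$ the proof gives $\|P\|\le3$.\\
(b) The rate is the one established in \cite[Section 3]{ST}. A few more lines
give $k_n\ge\exp(\sqrt{\log n})$; see the end of Section~\ref{greedy}.\\
(c) Nothing from the local theory of Banach spaces is assumed. Beyond basic
analysis, the proof uses only Gaussian concentration, Hermite expansions and
Bernstein's inequality for polynomials.

\medskip
We keep the dichotomy of \cite{ST} and change the way it is proved. Given a
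convex function $\phi$ and a unit vector $x$, replace $\phi$ by
$\max\{\phi(\cdot+x),\phi(\cdot-x)\}$. For all $x$ in a large subspace, this
hardly increases the Gaussian mean (Lemma~\ref{step}). Start from the norm
and repeat the operation up to $\sqrt n$ times, always taking the admissible
$x$ of largest norm. All signed sums of the chosen vectors are then small.
Hence either

\smallskip\noindent
(1) one of the vectors has small norm, and then the norm is small on an entire
large subspace, {\em or}\\
(2) all of them have large norm, and then blocking produces $\ell_\infty^k$.

\smallskip\noindent
The vectors need not be orthogonal, or even distinct. No subsequence is ever
extracted from them, and of the tools listed above for the second
alternative, only blocking remains.

The new point is Lemma~\ref{step} and its iteration, which do the job of the
Alon--Milman--Talagrand theorem. (Gaussian averages of partial derivatives
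appear together with that theorem in \cite{PV,PTV}, where it serves as an
input.) The other ingredients are classical. They are credited where they
occur, and proved so that the whole argument can be read here.

\section{Notation and preliminaries}\label{prelim}

Spaces are real, logarithms are natural unless a base is shown, and $c,C$
denote positive universal constants. A space is $\lambda$-isomorphic to
another if their Banach--Mazur distance is at most $\lambda$. A subspace is
$\lambda$-complemented if it is the range of a projection of norm at most
$\lambda$. A {\em signed sum} of $y_1,\dots,y_k$ is a vector
$\sum_i\ep_iy_i$ with $\ep_i=\pm1$.

We write $X=(\R^n,\|\cdot\|)$ and $X^*=(\R^n,\|\cdot\|_*)$, the duality being
given by the standard inner product, and $|\cdot|$ is the Euclidean norm. For
a standard Gaussian vector $g$ in $\R^n$, put
$$M=\E\|g\|,\qquad M_*=\E\|g\|_*,\qquad \kappa=MM_*/n .$$
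If $\|y\|_*\le1$, then $M\ge\E|\langle g,y\rangle|=\sqrt{2/\pi}\,|y|$. This
and the dual statement give
\begin{equation}\label{lip}
\|x\|\le2M|x|,\qquad \|x\|_*\le2M_*|x| .
\end{equation}
Every normed space of dimension $n\ge2$ can be represented on $\R^n$ so that
\begin{equation}\label{position}
M=M_*=\sqrt{\kappa n},\qquad \kappa\le C\log n .
\end{equation}
This is the $\ell$-position estimate of Figiel, Tomczak-Jaegermann and Pisier
\cite{FT,PiK}. It is proved in Section~\ref{ell}.

The Gaussian concentration inequality (see \cite{Led}) says that if $f$ is
$b$-Lipschitz on a Euclidean space and $\gamma$ is a standard Gaussian vector
there, then
$\mathbb P\{|f(\gamma)-\E f(\gamma)|>s\}\le2e^{-s^2/(2b^2)}$.
We use it only through Milman's version of Dvoretzky's theorem \cite{Mi71}.

\begin{fact}\label{milman}
Let $N\le b|\cdot|$ be a norm on a Euclidean space $H$. Let
$\gamma,\gamma_1,\dots,\gamma_d$ be independent standard Gaussian vectors in
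$H$, and put $\mu=\E N(\gamma)$ and $Gt=\sum_it_i\gamma_i$. If
$1\le d\le(\mu/b)^2/160$, then with probability greater than $2/3$,
$$\tfrac13\mu|t|\le N(Gt)\le\tfrac53\mu|t|\qquad\mbox{for all }t\in\R^d .$$
\end{fact}

Indeed, the unit sphere of $\R^d$ has a $\frac14$-net with at most $9^d$
points, and at each of them $Gt$ is distributed as $\gamma$. So
$|N(Gt)-\mu|\le\mu/4$ on the whole net, except with probability
$2\cdot9^de^{-5d}<1/3$. In that case $S=\max_{|t|=1}N(Gt)$ satisfies
$S\le5\mu/4+S/4$. Thus $S\le5\mu/3$, and $N(Gt)\ge3\mu/4-S/4\ge\mu/3$ on the
sphere.

\section{Proof of the Theorem}\label{proof}

We need two Propositions. The first is the usual way of obtaining a
complemented Euclidean subspace (cf.\ \cite{FT,ST}).

\begin{prop}\label{euclid}
Assume that $M=M_*$, and that $\|x\|\le b|x|$ and $\|x\|_*\le b|x|$ on a
subspace $H$ with $\dim H\ge n/2$. If $1\le d\le c\,(M/(\kappa b))^2$, then
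$X$ has a $100\kappa$-complemented subspace which is $5$-isomorphic to
$\ell_2^d$.
\end{prop}

\noindent{\em Proof.}
Let $\gamma$ be the orthogonal projection of $g$ onto $H$, and let
$\mu,\mu_*,\mu_0$ be the means of $\|\gamma\|,\|\gamma\|_*,|\gamma|$. By
Jensen's inequality, $\mu,\mu_*\le M$. Comparing $|\cdot|$ with the
$\ell_1$-norm in an orthonormal basis of $H$ gives
$\mu_0\ge\sqrt{2\dim H/\pi}\ge\sqrt n/2$. Since $|x|^2\le\|x\|\,\|x\|_*$, we
also have $\mu\mu_*\ge\mu_0^2\ge n/4$. Therefore
$$\mu,\ \mu_*\ge\frac n{4M}=\frac M{4\kappa},\qquad
\mu_0\ge\frac\mu b\ge\frac M{4\kappa b}.$$
With $c=1/2560$, Fact~\ref{milman} thus applies to each of the norms
$\|\cdot\|$, $\|\cdot\|_*$, $|\cdot|$ on $H$, and some $G$ satisfies all three
conclusions. Its range $F$, as a subspace of $X$, is $5$-isomorphic to
$\ell_2^d$, and
$$\max\{\|y\|,\|y\|_*\}\le\frac{5M}{\mu_0}\,|y|\le10\sqrt\kappa\,|y|
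\qquad(y\in F).$$
If $y$ is the orthogonal projection of $x$ onto $F$, then
$|y|^2=\langle x,y\rangle\le10\sqrt\kappa\,\|x\|\,|y|$. Hence
$\|y\|\le10\sqrt\kappa\,|y|\le100\kappa\|x\|$.
\done

The second Proposition is the dichotomy. It holds for any norm on $\R^n$ and
is proved in the next section.

\begin{prop}\label{dich}
Let $k\ge2$ and $r\ge0$ be integers with $k^r\le\sqrt n$. At least one of the
following holds.\\
{\rm (a)} $X$ and $X^*$ have $3$-complemented subspaces which are
$3$-isomorphic to $\ell_\infty^k$ and to $\ell_1^k$, respectively.\\
{\rm (b)} $\|x\|\le15(2/3)^rM|x|$ on a subspace of codimension less than
$n/4$.
\end{prop}

We now deduce Theorem~\ref{main}. For $n$ below any fixed threshold we may
take $k_n=1$ and a norm-one projection of rank one. So let $n$ be large,
represent $X$ as in (\ref{position}), and set
$$k=k_n=\Big\lceil\exp\big(\tfrac12\sqrt{\log n}\big)\Big\rceil\le\frac n2,
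\qquad r=\Big\lfloor\frac{\log n}{2\log k}\Big\rfloor\ge\sqrt{\log n}-3 .$$
Apply Proposition~\ref{dich} to $X$ and to $X^*$. If (a) holds for either
space, we are done, with $p=\infty$ or $p=1$. Otherwise, the intersection $H$
of the two subspaces given by (b) satisfies the hypotheses of
Proposition~\ref{euclid} with $b=15(2/3)^rM$. Since $\log(9/4)>0.8$,
$$\Big(\frac M{\kappa b}\Big)^2=\frac{(9/4)^r}{225\,\kappa^2}
\ge\frac{c\exp(0.8\sqrt{\log n})}{\log^2n},$$
so $d=k$ is admissible for large $n$. We obtain a projection onto a
$5$-isomorphic copy of $\ell_2^k$, of norm at most
$100\kappa\le C\log n\le4C\log^2k$.
\done

\section{Proof of Proposition \ref{dich}}\label{greedy}

We begin with the estimate announced in the Introduction.

\begin{lemma}\label{step}
Let $\phi:\R^n\to\R$ be convex and $L$-Lipschitz. There is a subspace $H$ of
codimension less than $n/4$ such that, for every $x\in H$ with $|x|=1$,
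$$\E\max\{\phi(g+x),\phi(g-x)\}\le\E\phi(g)+\frac{7L}{\sqrt n}.$$
\end{lemma}

\noindent{\em Proof.}
The gradient of $\phi$ exists almost everywhere. The nonnegative quadratic
form $Q(x)=\E\langle\nabla\phi(g),x\rangle^2$ has trace at most $L^2$, so
fewer than $n/4$ of its eigenvalues exceed $4L^2/n$. Let $H$ be spanned by the
eigenvectors of the remaining eigenvalues. Fix $x\in H$ with $|x|=1$, and put
$\psi=|\langle\nabla\phi,x\rangle|$. Convexity gives
$\phi(y\pm x)\le\phi(y)+\psi(y\pm x)$ for almost every $y$, whence
$$\max\{\phi(g+x),\phi(g-x)\}\le\phi(g)+\psi(g+x)+\psi(g-x).$$
Translating the Gaussian density and using the Cauchy--Schwarz inequality,
$$\E\psi(g\pm x)=\E\big[\psi(g)\,e^{\pm\langle g,x\rangle-1/2}\big]
\le\sqrt{e\,Q(x)}\le\frac{2\sqrt e\,L}{\sqrt n}.$$
It remains to note that $4\sqrt e<7$.
\done

Put $m=k^r\le\sqrt n$ and $\phi_0=\|\cdot\|$. By (\ref{lip}), $\phi_0$ is
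$2M$-Lipschitz. For $i=1,\dots,m$, let $H_i$ be the subspace given by
Lemma~\ref{step} for $\phi_{i-1}$. Choose $x_i$ maximizing $\|x\|$ over
$\{x\in H_i:|x|=1\}$, and define
$$\phi_i(y)=\max\{\phi_{i-1}(y+x_i),\phi_{i-1}(y-x_i)\}
=\max_{\ep_j=\pm1}\Big\|y+\sum_{j\le i}\ep_jx_j\Big\| .$$
This function is again convex and $2M$-Lipschitz, so the construction can
continue. Each step raises the Gaussian mean by at most $14M/\sqrt n$. By
Jensen's inequality, for every choice of signs,
\begin{equation}\label{sums}
\Big\|\sum_{i\le m}\ep_ix_i\Big\|
\le\E\Big\|g+\sum_{i\le m}\ep_ix_i\Big\|\le\E\phi_m(g)\le15M .
\end{equation}

We finish with James's blocking argument \cite{Ja}, in two cases.

\medskip\noindent
{\em Case 1: every sequence of $k$ nonzero vectors in $X$ has a signed sum of
norm at least $\frac32$ times the least of their norms.}
Then the same is true of $k^j$ vectors with the factor $(3/2)^j$. To pass from
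$j$ to $j+1$, split the vectors into $k$ groups of size $k^j$, take a large
signed sum in each group, and apply the assumption to these $k$ sums. By
(\ref{sums}), some $x_i$ therefore has $\|x_i\|\le15(2/3)^rM$. By the choice
of $x_i$, (b) holds on $H_i$.

\medskip\noindent
{\em Case 2: there are $y_1,\dots,y_k$ of norm at least $1$, all of whose
signed sums have norm at most $\frac32$.}
Let $y=\sum_it_iy_i$ and $|t_j|=\max_i|t_i|$. By convexity, both $y$ and
$2t_jy_j-y$ have norm at most $\frac32|t_j|$. Since
$\|y\|\ge2|t_j|-\|2t_jy_j-y\|$, it follows that
$$\tfrac12\max_i|t_i|\le\Big\|\sum_it_iy_i\Big\|\le\tfrac32\max_i|t_i| .$$
Extend the coordinate functionals of $(y_i)$, by the Hahn--Banach theorem, to
$f_i\in X^*$ with $\|f_i\|_*\le2$. Then $Px=\sum_i\langle x,f_i\rangle y_i$ is
a projection of norm at most $3$ onto the span of the $y_i$. Its adjoint
projects onto the span of the $f_i$, and testing on signed sums of the $y_i$
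shows that
$$\tfrac23\sum_i|t_i|\le\Big\|\sum_it_if_i\Big\|_*\le2\sum_i|t_i| .$$
Thus (a) holds.
\done

We add a comment on Remark (b), which is not needed for the Theorem. Run the
two cases with $24k$ vectors in place of $k$ and with $3$ in place of
$\frac32$. In Case 2, choose norm-one functionals $h_i$ with
$h_i(y_i)=\|y_i\|$, so that $\sum_j|h_i(y_j)|\le3$. Following a standard
random selection, keep each index independently with probability $1/12$. Call
a kept index $i$ good if the sum of $|h_i(y_j)|$ over the other kept $j$ is at
most $\frac12$. By Markov's inequality, the expected number of good indices is
at least $k$. On any $k$ good indices,
$\frac12\max|t_i|\le\|\sum t_iy_i\|\le3\max|t_i|$, which gives (a) with the
constant $6$. In Case 1 we get (b) with $3^{-r}$ in place of $(2/3)^r$,
provided $(24k)^r\le\sqrt n$. For $k=\lceil\exp\sqrt{\log n}\,\rceil$ we may
take $r\ge\frac12\sqrt{\log n}-C$. As $\log3>1$, the quantity $9^r/\log^2n$ is
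then much larger than $k$, and the proof in Section~\ref{proof} goes through,
with $6$ instead of $5$ in (iii).

\section{The $\ell$-position estimate}\label{ell}

It remains to prove (\ref{position}). We follow the classical argument
\cite{Le,FT,PiK}, with Bernstein's inequality used as by Bourgain and Milman
\cite{BM} (see also \cite{IRRRY}). Applying it directly to the gradients of
the two norms makes the $K$-convexity constant and John's theorem
unnecessary. Two standard facts are required.

\smallskip\noindent
{\em Hermite expansions} (see \cite{Jan}). A map $u:\R^n\to\R^n$ which is
square integrable for the Gaussian measure is the orthogonal sum of its
Hermite components $u_0,u_1,\dots$, where $u_1$ is its orthogonal projection
onto the linear maps. For two such maps $u,v$, an independent copy $g'$ of
$g$, and $-1\le t\le1$,
\begin{equation}\label{mehler}
\E\big\langle u(tg+\sqrt{1-t^2}\,g'),v(g)\big\rangle=\sum_{j\ge0}a_jt^j,
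\qquad a_j=\E\langle u_j(g),v_j(g)\rangle .
\end{equation}

\noindent
{\em Bernstein's inequality} (see \cite{BE}). A polynomial $q$ of degree at
most $m$ satisfies $|q'(0)|\le m\max_{[-1,1]}|q|$.

\medskip
Among the matrices $T$ with $\E\|Tg\|\le1$, which form a compact set, take one
with the largest $|\det T|$. After a change of coordinates it is the identity.
Then $M=1$, and $\E\|Tg\|\ge|\det T|^{1/n}$ for all $T$, with equality at
$T=I$. Let $u$ and $v$ be the gradients of $\|\cdot\|$ and $\|\cdot\|_*$.
Almost everywhere,
$$\|u(x)\|_*\le1,\qquad\|v(x)\|\le1,\qquad\langle x,v(x)\rangle=\|x\|_* ,$$
and $|u|\le2$, $|v|\le2M_*$ by (\ref{lip}). Put $T=I+sS$ and differentiate at
$s=0$, using dominated convergence. This gives
$\E\langle u(g),Sg\rangle=(\tr S)/n$ for every matrix $S$, that is,
$u_1(x)=x/n$. Consequently the series in (\ref{mehler}) is bounded by $1$ in
absolute value on $[-1,1]$, and
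$$a_1=\frac1n\E\langle g,v(g)\rangle=\kappa,\qquad
\sum_j|a_j|\le\big(\E|u(g)|^2\,\E|v(g)|^2\big)^{1/2}\le4M_*=4n\kappa .$$
Let $m=2\lceil\log_2(8n)\rceil$, so that $2^m\ge8mn$. On
$[-\frac12,\frac12]$, the polynomial $q(t)=\sum_{j\le m}a_jt^j$ is bounded in
absolute value by $1+2^{-m-1}\cdot4n\kappa\le1+\kappa/(4m)$. Bernstein's
inequality, rescaled to this interval, yields
$$\kappa=q'(0)\le2m+\kappa/2 .$$
Hence $\kappa\le4m\le C\log n$. Finally, multiplying the norm by a suitable
constant makes $M=M_*$ and leaves $\kappa$ unchanged.
\done

\end{document}
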